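\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\xx}{\mathbf{x}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\NOT}{NOT}
\DeclareMathOperator{\MAJ}{MAJ}
\DeclareMathOperator{\near}{near}

\allowdisplaybreaks

\title{\bf Consensus Halving for Sets of Items Is PPA-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A consensus halving splits a set of divisible items into two parts that each of $n$ agents finds equally valuable.
Goldberg, Hollender, Igarashi, Manurangsi and Suksompong showed that one with at most $n$ cuts can be computed efficiently for additive utilities, and that for symmetric-threshold utilities the problem is PPAD-hard to approximate within some small constant.
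They asked whether it is PPA-complete.
We prove that it is, for every constant error $\eps<1/5$.
We then classify all utilities that are additive across items and depend on the fraction of each item through a curve from a fixed finite family.
If all curves in the family have the same odd part, the problem can be solved in polynomial time.
For every other family it is PPA-complete for some constant error, even when each agent values only three items.
Finally, we give polynomial-time algorithms for agents who value two items, for error $1/2$, and for error $1/3$ when there are $n+1$ items.
\end{abstract}

\section{Introduction}

How hard is it to split a list of assets into two shares that everyone concerned regards as equal, if only a few of the assets may be broken up?
This is the \emph{consensus halving} problem for a set of items.
With $n$ agents it is never necessary to cut more than $n$ items, as one sees by lining the items up and applying the theorem of \citet{SimmonsSu03} for an interval.

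\citet{GoldbergHoIg22} initiated the computational study of this problem.
They gave a polynomial-time algorithm for additive utilities.
They also showed that the problem becomes PPAD-hard, for an unspecified constant error, under \emph{symmetric-threshold} utilities.
These differ from additive utilities only in that an agent ignores a sufficiently small fraction of an item and treats a sufficiently large fraction as the whole.
Since the problem belongs to the larger class PPA, their theorem does not determine its complexity.
They left open whether it is PPA-complete or PPAD-complete, and observed that the known PPA-hardness proofs depend on the resource being ordered along a line.

Two questions therefore remain.
Is the problem PPA-hard without any order on the items?
If so, how far from additive must the utilities be for this to happen?

\subsection{Overview of Results}

In Section~\ref{sec:threshold}, we answer the first question.
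For symmetric-threshold utilities, finding an $\eps$-approximate consensus halving with at most $n$ cuts is PPA-complete for every constant $\eps<1/5$.
This strengthens the hardness theorem of \citet{GoldbergHoIg22} both in the complexity class and in the error, and shows that the problem is not in PPAD unless $\text{PPA}=\text{PPAD}$.
Hardness holds with only $n+1$ items, so it is already hard to keep a single item whole.
The proof goes through a problem on cyclic circuits of majority gates without constants.
We show in Appendix~\ref{app:circuit} that this problem is PPA-hard.

Next, in Section~\ref{sec:separable}, we answer the second question for utilities that are additive across items.
Suppose that a fraction $x$ of an item gives an agent an $f(x)$ share of its value, where $f$ is taken from a fixed finite family of continuous nondecreasing curves.
If $f(x)-f(1-x)$ is the same function for all curves in the family, the problem reduces to the additive case.
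We prove that every other family is PPA-complete for some constant error, even if each agent values at most three items.
For example, the family $\{x,x^2\}$ is easy, while $\{x,x^3\}$ is PPA-complete, and so is any pair of distinct thresholds, no matter how small.

Finally, in Section~\ref{sec:tractable}, we examine how far these results could be extended.
The problem is easy when each agent values at most two items, so the number three above is optimal unless $\text{PPA}=\text{FP}$.
It is also easy for $\eps=1/2$, and for $\eps=1/3$ when there are $n+1$ items.
We do not determine the optimal error: there is a gap between these bounds and $1/5$.

\subsection{Related Work}

The classes PPA and PPAD are due to \citet{Papadimitriou94}, and are separated relative to an oracle \citep{BeameCoEd98}.
Consensus halving of an interval was shown to be PPA-complete by \citet{FilosratsikasGo18}.
This was extended to inverse-polynomial error \citep{FilosratsikasGo19,FilosratsikasHoSo20}, then to every $\eps<1/5$ \citep{DeligkasFeHo22}, and recently to every $\eps<1/3$ by \citet{LiuXiYa26}, who also placed the case $\eps=1/3$ in PPAD.
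These results concern additive valuations, for which the problem on a set of items is easy, so they do not transfer to our setting.
\citet{DeligkasFiHo22} proved PPA-completeness on an interval for three agents with general monotonic valuations.
There the hard computation is carried out inside the valuations, which is not possible with the explicit utilities that we consider.
To our knowledge, the PPAD-hardness of \citet{GoldbergHoIg22} was the best known lower bound for these utilities.

We use several earlier ideas.
The encoding of numbers by fractions of items, and the use of an item that is left whole as a reference, come from \citet{GoldbergHoIg22}.
Our circuit problem is modeled on the PPAD-complete \textsc{Pure-Circuit} problem \citep{DeligkasFeHo24}, from which we take purification and the evaluation of a function on many purified copies of its input.
Computing relative to an unknown sign goes back to \citet{FilosratsikasGo18}.
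The idea of sharing one gate among several agents who force cuts only jointly is from \citet{LiuXiYa26}, although their gadget relies on the order of the line and ours is different.
Non-orientable domains were used to prove PPA-hardness by \citet{Grigni01} and \citet{DengEdFe21}.
Lastly, our way of reading a position from an unreliable signal is a reflected Gray code, a tool that is also used in metastability-containing circuits \citep{FriedrichsFuLe18}.

\section{Symmetric-Threshold Utilities}
\label{sec:threshold}

We begin with the model.
Let $N=[n]$ be the set of agents and $M=[m]$ the set of items.
A partition $(M_1,M_2)$ places a fraction $x_j\in[0,1]$ of item $j$ in $M_1$ and the rest in $M_2$.
Item $j$ is \emph{cut} if $0<x_j<1$, and the number of cuts is the number of cut items.

A \emph{curve} is a continuous nondecreasing function $f:[0,1]\to[0,1]$ with $f(0)=0$ and $f(1)=1$.
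Agent $i$ has a rational value $u_i(j)\geq 0$ and a curve $f_{ij}$ for each item $j$, and her utility for the fractions $(x_j)_{j\in M}$ is $\sum_{j}u_i(j)f_{ij}(x_j)$.
We call such utilities \emph{separable}, and say that she \emph{values} item $j$ if $u_i(j)>0$.
The utilities are \emph{additive} if $f_{ij}(x)=x$ for all $i,j$.
They are \emph{symmetric-threshold} if each $f_{ij}$ is $0$ on $[0,c_{ij}]$, is $1$ on $[1-c_{ij},1]$, and is linear in between, for a rational threshold $c_{ij}\in[0,1/2)$.

\begin{definition}
A partition $(M_1,M_2)$ is an \emph{$\eps$-approximate consensus halving} if $|u_i(M_1)-u_i(M_2)|\leq\eps\cdot u_i(M)$ for all $i\in N$.
\end{definition}

It is convenient to describe a partition by the numbers $z_j=2x_j-1\in[-1,1]$, so that item $j$ is uncut exactly when $|z_j|=1$.
The \emph{odd part} of a curve $f$ is
\[
\varphi(z)=f\left(\frac{1+z}{2}\right)-f\left(\frac{1-z}{2}\right).
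\]
This function is continuous, odd and nondecreasing on $[-1,1]$, with $\varphi(1)=1$.
Writing $\varphi_{ij}$ for the odd part of $f_{ij}$, the condition in the definition becomes
\begin{align}
\Big|\sum_{j\in M}u_i(j)\,\varphi_{ij}(z_j)\Big|\leq\eps\sum_{j\in M}u_i(j) & & \forall i\in N. \label{eq:halving}
\end{align}
Let $T(t)=\max\{-1,\min\{1,t\}\}$.
The curve with threshold $c$ has odd part $T(Kz)$, where $K=1/(1-2c)$.
We refer to $K$ as the \emph{slope}; every rational $K\geq1$ arises from a threshold.

\begin{theorem}
\label{thm:main}
For every constant $\eps\in(0,1/5)$, finding an $\eps$-approximate consensus halving with at most $n$ cuts for $n$ agents with symmetric-threshold utilities is PPA-complete.
This holds even if $m=n+1$ and every agent values at most four items.
\end{theorem}

In the reduction of \citet{GoldbergHoIg22}, the count of cuts singles out one item that must be whole, and this item supplies the constant $1$.
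In ours, there are two candidates for the whole item, and we do not know which one it is.
This leads to the following problem.

\begin{definition}
\label{def:circuit}
A \emph{majority circuit} consists of a set $V$ of nodes, two distinct \emph{sources} $s_1,s_2\in V$, a \emph{test node} $o\in V$, and one \emph{gate} $(a_0,a_1,a_2;v)$ for each $v\in V\setminus\{s_1,s_2\}$.
The inputs $a_0,a_1,a_2\in V\setminus\{v\}$ need not be distinct, and cycles are allowed.
Given an assignment $\xx:V\to[-1,1]$, call a node $v$ \emph{pure} if $|\xx[v]|=1$.
The problem \textsc{Majority-Circuit} asks for an assignment such that:
\begin{enumerate}[label=(\roman*)]
\item at least one source is pure;
\item the test node is not pure;
\item for every gate $(a_0,a_1,a_2;v)$ and $\sigma\in\{-1,1\}$, we have $\xx[v]=-\sigma$ whenever
\begin{equation}
\xx[a_1]=\xx[a_2]=\sigma,\qquad\text{or}\qquad \xx[a_0]=\sigma\ \text{ and }\ \sigma\cdot(\xx[a_1]+\xx[a_2])\geq0. \label{eq:premise}
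\end{equation}
\end{enumerate}
\end{definition}

In particular, if two inputs of a gate are pure and agree, then its output is their negation.

\begin{lemma}
\label{lem:circuit}
\textsc{Majority-Circuit} is PPA-hard.
\end{lemma}

We prove Lemma~\ref{lem:circuit} in Appendix~\ref{app:circuit}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Membership in PPA was noted by \citet{GoldbergHoIg22}; we recall the argument since we need it again later.
A point $y\in\mathbb{R}^{n+1}$ with $\|y\|_1=1$ divides $[0,1]$ into consecutive pieces of lengths $|y_1|,\dots,|y_{n+1}|$, which we give the signs of $y_1,\dots,y_{n+1}$.
Let $z_j$ be $m$ times the signed length of $[(j-1)/m,j/m]$.
Then at most $n$ items are cut, and the $n$ signed sums in \eqref{eq:halving} form an odd Lipschitz function of $y$.
Finding an approximate zero of an efficiently computable odd function from this sphere to $\mathbb{R}^n$ with a known Lipschitz constant is the \textsc{Borsuk-Ulam} problem, which is in PPA \citep{Papadimitriou94,AisenbergBoBu20}.

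For hardness, we reduce from \textsc{Majority-Circuit}.
Fix a rational $\delta\in(0,1)$ with $5\eps\leq1-\delta$, and let $K=4/\delta$ and $L=8/\delta^2$.

\paragraph{Value encoding.}
We create one item for each node $v$, also denoted by $v$, and read off the assignment $\xx[v]=T(Lz_v)$.

\paragraph{Gates.}
For each gate $(a_0,a_1,a_2;v)$, we create two further items $p,q$ and three agents.
The first agent has value $2$ for each of $v$ and $p$ with slope $1$, and value $1$ for $a_0$ with slope $L$.
The second has value $3$ for $q$ with slope $1$, and value $2$ for $p$ with slope $K$.
The third has values $2$ and $1$ for $v$ and $q$ with slope $K$, and value $1$ for each of $a_1$ and $a_2$ with slope $L$ (value $2$ if they coincide).
Each of them has total value $5$, so any $\eps$-approximate consensus halving satisfies
\begin{align}
|2z_v+2z_p+\xx[a_0]| &\leq 1-\delta, \label{eq:agent1}\\
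|3z_q+2T(Kz_p)| &\leq 1-\delta, \label{eq:agent2}\\
|2T(Kz_v)+T(Kz_q)+\xx[a_1]+\xx[a_2]| &\leq 1-\delta. \label{eq:agent3}
\end{align}
These constraints are preserved when all coordinates are negated, so in each step below it suffices to treat one sign.
If $z_p\leq-\delta/4$, then $T(Kz_p)=-1$, and \eqref{eq:agent2} gives $z_q>1/3$.
Since $K\geq4$, we obtain
\begin{equation}
z_p\leq-\delta/4\quad\Longrightarrow\quad T(Kz_q)=1. \label{eq:negation}
\end{equation}

We first claim that $v$, $p$ and $q$ are all cut, whatever the inputs are.
If $|z_q|=1$, the left-hand side of \eqref{eq:agent2} is at least $1$, which is impossible.
If $z_v=1$, then \eqref{eq:agent1} gives $z_p\leq-\delta/2$.
If $z_p=-1$, then \eqref{eq:agent1} gives $z_v\geq\delta/2$.
In both cases $T(Kz_v)=1$, and $T(Kz_q)=1$ by \eqref{eq:negation}.
The sum in \eqref{eq:agent3} is then at least $2+1-2=1$, a contradiction.

Next, we claim that the gate is satisfied.
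Suppose that \eqref{eq:premise} holds with $\sigma=1$ but $\xx[v]\neq-1$.
Then $z_v>-1/L$, so $2T(Kz_v)>-2K/L=-\delta$.
If $\xx[a_1]=\xx[a_2]=1$, the sum in \eqref{eq:agent3} exceeds $-\delta-1+2=1-\delta$, a contradiction.
Otherwise $\xx[a_0]=1$ and $\xx[a_1]+\xx[a_2]\geq0$.
By \eqref{eq:agent1},
\[
2z_p\leq-\delta-2z_v<-\delta+\delta^2/4<-\delta/2,
\]
so $T(Kz_q)=1$ by \eqref{eq:negation}.
Again the sum in \eqref{eq:agent3} exceeds $1-\delta$, a contradiction.

\paragraph{Test node and sources.}
We add one last agent, who values only the item $o$, with slope $L$.
She ensures that $|\xx[o]|\leq\eps<1$.
If the circuit has $g$ gates, we now have $n=3g+1$ agents and $m=3g+2$ items.
A partition with at most $n$ cuts therefore leaves some item uncut.
By the first claim, this item is $s_1$ or $s_2$, and the corresponding source is pure.
Hence $\xx$ is a solution to the circuit.
\end{proof}

As in the case of an interval \citep{FilosratsikasHoSo20}, hardness survives some additional cuts.
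Fix $\gamma\in(0,1)$, and take $r=\lceil n_0^{1/\gamma}\rceil$ disjoint copies of an instance from the proof with $n_0\geq2$ agents.
There are $n=rn_0$ agents and $n+r>n+n^{1-\gamma}$ items.
Any $\eps$-approximate consensus halving with at most $n+n^{1-\gamma}$ cuts leaves an item uncut in some copy, and thereby solves that copy.

\section{Separable Utilities}
\label{sec:separable}

The thresholds in the previous section are close to $1/2$, so the utilities there are far from linear.
We now show that, if we are content with a smaller constant error, any difference between two odd parts is enough.

Throughout this section, $\cF$ is a fixed finite family of curves.
So that solutions can be verified, we assume that these curves take rational values at rational points and can be evaluated in polynomial time.
Let \textsc{Halving}$(\cF,\eps)$ be the problem of finding an $\eps$-approximate consensus halving with at most $n$ cuts when all curves $f_{ij}$ belong to $\cF$.

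\begin{theorem}
\label{thm:dichotomy}
For every family $\cF$, the following holds.
\begin{enumerate}[label=(\roman*)]
\item If all curves in $\cF$ have the same odd part, then \textsc{Halving}$(\cF,\eps)$ can be solved in polynomial time for every constant $\eps>0$.
\item Otherwise, there is a constant $\eps>0$ for which \textsc{Halving}$(\cF,\eps)$ is PPA-complete, even if $m=n+1$ and every agent values at most three items.
\end{enumerate}
\end{theorem}

Part~(i) is a direct extension of the algorithm of \citet{GoldbergHoIg22}, who pointed out the case of quadratic curves.
For part~(ii), let $\varphi\neq\psi$ be the odd parts of two curves in $\cF$.
They differ at some $z^*>0$, and we name them so that $\varphi(z^*)<\psi(z^*)$.

A \emph{signal} is a number of the form $\varphi(z_j)$ or $\psi(z_j)$ for an item $j$.
A \emph{gadget} is a finite collection of agents, each with a new item of her own, who may also value some existing items.
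When we say that a gadget has a property, we mean that for all sufficiently small $\eps>0$, in every $\eps$-approximate consensus halving, the property holds and all new items of the gadget are cut.
All gadgets in this section have constant size, and each of their agents values at most three items.

\paragraph{Linear combinations.}
Consider an agent who has value $1$ for a new item $j$, with odd part $\alpha\in\{\varphi,\psi\}$.
Let her have rational values $w_1,w_2\geq0$, where $w_1+w_2<1$, for two other items, with the curves that define their signals $t_1,t_2$.
By \eqref{eq:halving},
\[
|\alpha(z_j)+w_1t_1+w_2t_2|\leq2\eps,
\]
and $j$ is cut as soon as $2\eps<1-w_1-w_2$.
With $w_1$ close to $1$ and $w_2=0$, this negates a signal to any desired accuracy, and doing so twice copies it to a fresh item.
By combining signals two at a time, we obtain the following.
For any real $w_1,\dots,w_k$ with $\sum_i|w_i|\leq1$, any $\alpha\in\{\varphi,\psi\}$ and any $\eta>0$, there is a gadget that turns signals $t_1,\dots,t_k$ into an item $j$ with $|\alpha(z_j)-\sum_iw_it_i|\leq\eta$.

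\bigskip

Linear combinations of this kind cannot amplify a signal.
To do so, we use the difference between $\varphi$ and $\psi$.
Call an odd nondecreasing function $H:\mathbb{R}\to[-1,1]$ \emph{realizable} if, for every $\eta>0$, some gadget turns any signal $t$ into a signal $t'$ with
\[
H(t-\eta)-\eta\leq t'\leq H(t+\eta)+\eta.
\]

\begin{lemma}
\label{lem:step}
There exist $\rho\in[0,1)$ and a rational $\kappa\in(0,1]$ such that for every $\delta>0$, some realizable function $H$ satisfies $H(\rho+\delta)-H(\rho-\delta)\geq\kappa$.
\end{lemma}

\begin{proof}
For $|t|\leq1$, let $h(t)$ be the value of $\psi$ at the midpoint of the interval $\varphi^{-1}(t)$.
For $|t|>1$, let $h(t)$ be the sign of $t$.
Then $h$ is odd and nondecreasing.
If $|\varphi(z)-t|<\eta$, then $h(t-\eta)\leq\psi(z)\leq h(t+\eta)$ by monotonicity.
So $h$ is realizable: we copy $t$ to a new item using $\varphi$, and read that item using $\psi$.
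If $h$ has a discontinuity in $(-1,1)$, it has one at some $\rho\in[0,1)$.
In that case we take $H=h$ and let $\kappa$ be at most the size of the jump.

Assume now that $h$ is continuous on $(-1,1)$, and let $t_0=\varphi(z^*)\in[0,1)$.
We have $h(t)\geq\psi(z^*)$ for all $t>t_0$, and hence $h(t_0)\geq\psi(z^*)>t_0$.
Choose $\theta\in(0,1)$ such that $t_1:=t_0/\theta<\psi(z^*)$, and define $g(t)=h(\theta t)$ on $[-1,1]$.
The function $g$ is continuous, odd and nondecreasing, and $g(t_1)>t_1$.
By uniform continuity, gadgets can compute $g$, and therefore each iterate $g^k$, to any accuracy.

Let $\rho$ be the largest fixed point of $g$ in $[0,t_1]$; it exists because $g(0)=0$.
Then $\rho<t_1$, and $g(t)>t$ on $(\rho,t_1]$.
The iterates of $\min\{\rho+\delta,t_1\}$ must exceed $t_1$ after some number $k$ of steps, as otherwise they would converge to a fixed point in $(\rho,t_1]$.
The realizable function $H=g^k\circ T$ thus satisfies $H(\rho+\delta)\geq t_1$ and $H(\rho-\delta)\leq\rho$.
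Any positive rational $\kappa\leq t_1-\rho$ has the required property.
\end{proof}

To move the steep part of $H$ from $\rho$ to $0$, we need a constant, and all we have is a pair of items of which one is whole.
The other item may have any fraction.
The next lemma shows that it can only affect the amplitude of the result, and that it does so in the same way for all copies of the gadget.

\begin{lemma}
\label{lem:comparator}
Fix two items with signals $r_1,r_2$, and let $\mu\in(0,1)$.
There is a gadget that turns $r_1,r_2$ and a signal $t$ into a signal $y=\varphi(z_j)$ with the following property.
If $\max\{|r_1|,|r_2|\}=1$, then there is a number $A\in[\kappa/5,1]$, depending only on $r_1$ and $r_2$, such that
\[
|y|\leq\tfrac54A,\qquad y\geq A\ \text{ if }t\geq\mu,\qquad y\leq-A\ \text{ if }t\leq-\mu.
\]
\end{lemma}

\begin{proof}
Let $I=\lceil80/\kappa\rceil$, and let $\tau_i=(1-\rho)(\mu/2)^i$ for $0\leq i\leq I+1$.
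Take $H$ from Lemma~\ref{lem:step} with $\delta=\tau_{I+1}$, and define
\[
D(t)=\frac14\sum_{k=1}^{2}\big(H(\rho r_k+t)-H(\rho r_k-t)\big).
\]
Both summands are odd and nondecreasing in $t$, and $|D|\leq1$.
Since $H$ is odd and some $r_k$ equals $\pm1$, we have $D(\delta)\geq\kappa/4$.

Let $\eta=\min\{\delta,\kappa/160\}$.
As $\rho+\tau_i\leq1$, we can compute $\rho r_k\pm\tau_it$, apply $H$, and combine the four results.
For each $i\in[I]$, this yields a signal $y_i$ with
\[
D(\tau_it-\eta)-\eta\leq y_i\leq D(\tau_it+\eta)+\eta.
\]
Let $y$ be the average of $y_1,\dots,y_I$, computed with error at most $\eta$, and set
\[
A=\frac1I\sum_{i=1}^{I}D(\tau_{i+1})-2\eta\geq\frac{\kappa}{4}-\frac{\kappa}{80}\geq\frac{\kappa}{5}.
\]
If $t\geq\mu$, then $\tau_it-\eta\geq2\tau_{i+1}-\eta\geq\tau_{i+1}$, so $y\geq A$.
For every $t\in[-1,1]$, we have $\tau_it+\eta\leq2\tau_i\leq\tau_{i-1}$.
The sums of $D(\tau_{i-1})$ and of $D(\tau_{i+1})$ over $i\in[I]$ share all but two terms each, and all terms lie in $[0,1]$.
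Hence
\[
y\leq\frac1I\sum_{i=1}^{I}D(\tau_{i-1})+2\eta\leq A+\frac2I+4\eta\leq A+\frac{\kappa}{20}\leq\frac54A.
\]
The remaining two bounds follow because $D$ is odd.
\end{proof}

We can now prove the classification.

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
For (i), let $\varphi$ be the common odd part.
The algorithm of \citet{GoldbergHoIg22} for additive utilities finds, in polynomial time, a vector $t\in[-1,1]^m$ such that $\sum_ju_i(j)t_j=0$ for all $i$ and at most $n$ coordinates lie in $(-1,1)$.
Set $z_j=t_j$ if $|t_j|=1$.
Otherwise, choose $z_j$ with $|\varphi(z_j)-t_j|\leq\eps$ from a fixed, sufficiently fine grid.
Then \eqref{eq:halving} holds.

For (ii), membership in PPA follows as in Theorem~\ref{thm:main}, after replacing each curve by a rational piecewise-linear curve within distance $\eps/4$ and asking for error $\eps/2$.

For hardness, take a majority circuit and let $\mu=\kappa/72$.
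We create two special items, and denote their $\varphi$-signals by $r_1$ and $r_2$.
For every node $v$, we add a copy of the gadget from Lemma~\ref{lem:comparator}, whose output we call $y_v$.
The input of this copy is $r_k$ if $v=s_k$.
If $v$ is the output of a gate $(a_0,a_1,a_2;v)$, the input is $-(y_{a_0}+y_{a_1}+y_{a_2})/3$, computed with error at most $\mu$.
Finally, one more agent values only the item that carries $y_o$, and so ensures that $|y_o|\leq\eps$.
Only finitely many different gadgets occur, so a single constant $\eps<\kappa/6$ works for all of them.

Every agent but the last has her own item, so $m=n+1$.
Since these items are all cut, a solution with at most $n$ cuts leaves a special item uncut.
Thus Lemma~\ref{lem:comparator} applies, with the same number $A$ for all nodes.
Let $A'$ be any number in $[5A/6,A]$, and define $\xx[v]=T(y_v/A')$.
Note that $A'\geq\kappa/6$ and $|y_v|\leq3A'/2$ for all $v$.

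We check that $\xx$ solves the circuit.
If $|r_k|=1$, then $s_k$ is pure.
The test node is not pure, because $\eps<A'$.
Now consider a gate for which \eqref{eq:premise} holds, say with $\sigma=1$.
Then $\xx[a_0]+\xx[a_1]+\xx[a_2]\geq1$, so at most one of these three terms equals $-1$.
That term satisfies $y_a\geq A'\xx[a]-A'/2$, and the others satisfy $y_a\geq A'\xx[a]$.
Therefore $y_{a_0}+y_{a_1}+y_{a_2}\geq A'/2\geq\kappa/12$, and the input of the gadget for $v$ is at most $-\kappa/36+\mu=-\mu$.
It follows that $y_v\leq-A$ and $\xx[v]=-1$.

The interval $[5A/6,A]$ contains a multiple of $\kappa/30$.
We can therefore find a solution to the circuit by trying all such multiples in $(0,1]$ as values of $A'$.
\end{proof}

\section{Tractable Cases}
\label{sec:tractable}

We now turn to the limits of our hardness results.
The first two algorithms below only ever cut an item into equal halves, and so do not need to know the curves.

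\begin{theorem}
\label{thm:easy}
For separable utilities, an $\eps$-approximate consensus halving with at most $n$ cuts can be computed in polynomial time in each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item $\eps\geq1/2$;
\item $\eps\geq1/3$ and $m=n+1$;
\item $\eps>0$ is constant, every agent values at most two items, and the curves are symmetric-threshold or come from a fixed family $\cF$ as in Section~\ref{sec:separable}.
\end{enumerate}
\end{theorem}

\begin{proof}
Recall that every odd part satisfies $\varphi(z)=z$ for $z\in\{-1,0,1\}$.
For (i), compute an exact consensus halving $t\in[-1,1]^m$ with at most $n$ cuts for the additive utilities with the same values, and round each $t_j$ to a nearest integer $z_j$.
Uncut items remain uncut, and \eqref{eq:halving} holds because $|z_j-t_j|\leq1/2$.

For (ii), let $W$ be the matrix of values, with each nonzero row scaled to have sum $1$.
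It suffices to find a nonzero $z\in\{-1,0,1\}^m$ with $\|Wz\|_\infty\leq1/3$.
We maintain a matrix with more columns than rows, in which every row has $\ell_1$-norm at most $1$.
Call an entry \emph{large} if its absolute value exceeds $1/3$.
Suppose that some row has large entries in columns $j$ and $k$.
We impose $z_k=z_j$ or $z_k=-z_j$, whichever gives the two terms opposite signs, and merge the two columns accordingly.
The row now has norm less than $1/3$, so we can delete it.
When this step no longer applies, each row has at most one large entry, and hence some column has none.
We set the variable of that column to $1$ and all other variables to $0$, and undo the merges.

For (iii), discard agents who value nothing.
Form a graph whose vertices are the items and whose edges (or loops) are the agents.
In a component with at least as many agents as items, we cut every item in half.
Any other component is a tree with $k$ agents and $k+1$ items for some $k$, and has an exact consensus halving that leaves an item uncut.
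For each item $j$, choose a polynomial-size set of points in $[-1,1]$, including $\pm1$, such that every $\varphi_{ij}$ changes by at most $\eps$ between consecutive points.
Rounding the exact solution shows that these sets contain an $\eps$-approximate solution with an uncut item, and dynamic programming over the tree finds one.
In every component, the number of cuts is at most the number of agents.
\end{proof}

\section{Conclusion}

We showed that consensus halving for a set of items is PPA-complete for symmetric-threshold utilities and every constant error below $1/5$.
Among fixed finite families of curves, we also identified exactly which ones lead to a tractable problem (assuming $\text{PPA}\neq\text{FP}$): those whose curves share a single odd part.

The main question that we leave open is the optimal error.
For symmetric-threshold utilities, our results do not cover $1/5\leq\eps<1/2$ in general, or $1/5\leq\eps<1/3$ when $m=n+1$.
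On an interval, the threshold for PPA-hardness is $1/3$ unless $\text{PPA}=\text{PPAD}$ \citep{LiuXiYa26}, and it would be interesting to know whether the same is true for a set of items.
We also do not know whether the problem remains PPA-hard when $(1+\gamma)n$ cuts are allowed for some constant $\gamma>0$.

\appendix

\section{Proof of Lemma~\ref{lem:circuit}}
\label{app:circuit}

We reduce from \textsc{2D-Tucker}, which is PPA-complete \citep{AisenbergBoBu20}.
An instance is a Boolean circuit that assigns a label from $\{\pm1,\pm2\}$ to each point of a square grid, whose side length is given in binary, so that antipodal points on the boundary have opposite labels.
The goal is to find two points with opposite labels that are at most one grid step apart in each coordinate.

We first build some gadgets out of the gates of Definition~\ref{def:circuit}.
Throughout, $\xx$ denotes an arbitrary solution to the circuit under construction.

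\paragraph{Negation and majority.}
Let $\NOT(a)$ be the output of a gate with inputs $a,a,a$.
If $a$ is pure, this node has value $-\xx[a]$.
Let $\MAJ(a_0,a_1,a_2)$ be obtained by applying $\NOT$ to the output of a gate with inputs $a_0,a_1,a_2$.
It has value $\sigma$ whenever \eqref{eq:premise} holds, and in particular whenever two of the inputs have value $\sigma\in\{-1,1\}$.

\paragraph{Sampling.}
To \emph{split} a node $a$ with a source $s$, we form the nodes $\MAJ(s,a,a)$ and $\MAJ(\NOT(s),a,a)$.
If $a$ is pure, both have value $\xx[a]$.
If $s$ is pure, then at least one of them is pure.
Indeed, choose $\sigma\in\{-1,1\}$ with $\sigma\cdot\xx[a]\geq0$; one of $s$ and $\NOT(s)$ has value $\sigma$, so \eqref{eq:premise} holds for one of the two nodes.

Starting from a single node $a$, perform $k$ rounds, in each of which we split all current nodes with $s_1$ and then split all resulting nodes with $s_2$.
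This produces $4^k$ nodes, which we call \emph{samples} of $a$.
Splitting with a pure source does not increase the number of impure nodes, and splitting with the other source at most doubles it.
Hence at most $2^k$ of the samples are impure.
Moreover, if $a$ is pure, then all samples have value $\xx[a]$.

\paragraph{Evaluating a function.}
A \emph{resolution} of a list of nodes $a_1,\dots,a_d$ is a vector $\xi\in\{-1,1\}^d$ with $\xi_i=\xx[a_i]$ for every pure $a_i$.

\begin{lemma}
\label{lem:evaluate}
Given nodes $a_1,\dots,a_d$ and a Boolean circuit for a function $f:\{-1,1\}^d\to\{-1,1\}$ with $f(-\xi)=-f(\xi)$, we can construct in polynomial time a gadget with an output node $v$ such that the following holds.
For each $\sigma\in\{-1,1\}$ with $\xx[v]\neq\sigma$, there is a resolution $\xi$ with $f(\xi)=-\sigma$, and it can be found from $\xx$ in polynomial time.
In particular, if $f$ equals $\sigma$ on all resolutions, then $\xx[v]=\sigma$.
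\end{lemma}

\begin{proof}
Let $r=\lfloor\log_2d\rfloor+1$, $k=4r$ and $h=5r$.
Then $3^h\leq4^k\leq256d^8$ and $d\cdot2^k<2^h$.
Create $4^k$ samples of each $a_i$.
For $\ell\in[3^h]$, let the $\ell$th \emph{copy} be the list of the $\ell$th samples of $a_1,\dots,a_d$.
Call a copy \emph{good} if all its nodes are pure, in which case their values form a resolution.
At most $d\cdot2^k<2^h$ copies are not good.

Write the circuit for $f$ with AND and NOT gates, where $1$ stands for true.
On each copy we simulate this circuit, using $\MAJ(\NOT(b),\cdot,\cdot)$ for AND, where $b$ is the first node of the copy.
For a good copy with values $\xi$ and $\xi_1=1$, the result is $f(\xi)$.
Both $\MAJ$ and $\NOT$ commute with negating all pure inputs, so for a good copy with $\xi_1=-1$ the result is $-f(-\xi)$, which is again $f(\xi)$.

Feed the $3^h$ results into a complete ternary tree of $\MAJ$ nodes of depth $h$, and let $v$ be its root.
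If a node of the tree does not have value $\sigma$, then at least two of its children do not either.
So if $\xx[v]\neq\sigma$, at least $2^h$ leaves do not have value $\sigma$.
One of them belongs to a good copy, which gives the desired resolution.
\end{proof}

\paragraph{Reading a position.}
Next, we turn a single node into a very precise coordinate.

\begin{lemma}
\label{lem:position}
Given a node $a$ and an integer $\ell\geq1$, we can construct in time polynomial in $\ell$ a list of $63\ell$ nodes and a Boolean circuit for a function $P:\{-1,1\}^{63\ell}\to[-1,1]$ such that:
\begin{enumerate}[label=(\alph*)]
\item $P(-\xi)=-P(\xi)$ for all $\xi$;
\item if $a$ is pure, then $P(\xi)=\xx[a]$ for every resolution $\xi$ of the list;
\item $|P(\xi)-P(\xi')|\leq2\cdot3^{1-\ell}$ for any two resolutions $\xi,\xi'$ of the list.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $f:\{-1,1\}^{63}\to\{-1,1\}$ to be $1$ if the average of its inputs lies in $(-2/3,0)\cup(2/3,1]$, and $-1$ otherwise.
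The average is an odd multiple of $1/63$, so it is never $0$ or $\pm2/3$, and hence $f(-\xi)=-f(\xi)$.

Let $a_1=a$.
For $i=1,\dots,\ell$, let the block $B_i$ consist of $63$ of the $4^3$ samples of $a_i$, and let $a_{i+1}$ be the output of Lemma~\ref{lem:evaluate} for $f$ and $B_i$.
Our list is the concatenation of $B_1,\dots,B_\ell$.
For a vector $\xi$, write $\bar\xi_i$ for its average over $B_i$.
We set $P_\ell=\bar\xi_\ell$ and, for $i<\ell$,
\[
P_i=\begin{cases}
(P_{i+1}+2)/3 & \text{if }\bar\xi_i>1/3;\\
-P_{i+1}/3 & \text{if }|\bar\xi_i|\leq1/3;\\
(P_{i+1}-2)/3 & \text{if }\bar\xi_i<-1/3.
\end{cases}
\]
Let $P=P_1$.
All these numbers lie in $[-1,1]$, and (a) is immediate.

If $a_i$ is pure with value $\sigma$, then all nodes of $B_i$ have value $\sigma$, and so does $a_{i+1}$.
By backward induction on $i$, we get $P_i=\sigma$ for every resolution.
This proves (b).

For (c), we show by backward induction that $|P_i(\xi)-P_i(\xi')|\leq2\cdot3^{i-\ell}$.
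This is clear for $i=\ell$, and the step is immediate if $\xi$ and $\xi'$ fall under the same case at block $i$.
Suppose that they do not.
At most $8$ nodes of $B_i$ are impure, so the averages of any two resolutions over $B_i$ differ by at most $16/63<1/3$.
Up to symmetry, we therefore have $0<\bar\xi_i\leq1/3<\bar\xi'_i$, and every resolution of $B_i$ has its average in $(0,2/3)$.
Lemma~\ref{lem:evaluate} gives $\xx[a_{i+1}]=-1$, so $P_{i+1}(\xi)=P_{i+1}(\xi')=-1$ by the previous paragraph.
Thus $P_i(\xi)=P_i(\xi')=1/3$.
\end{proof}

\paragraph{The reduction.}
Scale the Tucker grid so that it spans $[-1,1]^2$, and let $\gamma$ be the length of a grid step.
For $p\in[-1,1]^2$, let $\near(p)$ be the grid point obtained by rounding each coordinate to a nearest grid value, with ties broken in a fixed way.
Replace the labels $\pm1$ by $\pm(1,1)$ and the labels $\pm2$ by $\pm(1,-1)$, and denote the resulting labeling by $\Lambda=(\Lambda_1,\Lambda_2)$.
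Negating all labels if necessary, we may assume that $\Lambda_2(\near(0,0))=-1$.
Choose the least $\ell\geq1$ such that $\theta:=2\cdot3^{1-\ell}<\gamma/2$.

We start with the sources $s_1,s_2$ and one more node $e$, and apply Lemma~\ref{lem:position} to each of the three.
For a vector $\xi$ on the concatenation of the three lists, denote the three positions by $X$, $Y$ and $Z$, respectively.
Let $\chi(\xi)$ be the sign of $Z$ if $Z\neq0$, and $\xi_1$ otherwise.
Define
\[
q(\xi)=(1-|Z|)\cdot(X,Y),\qquad F(\xi)=\chi(\xi)\cdot\Lambda\big(\near(\chi(\xi)\,q(\xi))\big).
\]
Negating $\xi$ negates both $\chi$ and $q$, so $F(-\xi)=-F(\xi)$.
We apply Lemma~\ref{lem:evaluate} to the two coordinates of $F$.
The output for $F_1$ is the test node $o$.
The output for $F_2$ is the node $e$ itself, which closes a cycle.
This completes the construction, which takes polynomial time.

\paragraph{Recovering a solution.}
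We first show that $e$ is not pure.
If $\xx[e]=\sigma\in\{-1,1\}$, then every resolution has $Z=\sigma$, so $q=(0,0)$ and $F_2=-\sigma$.
Lemma~\ref{lem:evaluate} then gives $\xx[e]=-\sigma$, a contradiction.

Since neither $e$ nor $o$ is pure, Lemma~\ref{lem:evaluate} provides four resolutions on which each coordinate of $F$ takes both signs.
A subset of $\{-1,1\}^2$ without two opposite vectors is constant in some coordinate.
Hence two of these resolutions, say $\xi$ and $\xi'$, satisfy $F(\xi')=-F(\xi)$.
We use primes for the quantities that belong to $\xi'$.
By Lemma~\ref{lem:position}(c), the corresponding positions differ by at most $\theta$, so $\|q-q'\|_\infty\leq2\theta<\gamma$.
Consider two cases.

\begin{itemize}
\item \emph{Case 1:} $\chi=\chi'$.
The grid points $\near(\chi q)$ and $\near(\chi q')$ have opposite labels.
Their $\ell_\infty$-distance is less than $\gamma/2+\gamma+\gamma/2=2\gamma$, so they are at most one step apart.

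\item \emph{Case 2:} $\chi\neq\chi'$, say $\chi=1$ and $\chi'=-1$.
Then $\Lambda(\near(-q'))=\Lambda(\near(q))$.
Since $Z\geq0\geq Z'$, we have $|Z'|\leq\theta$.
One of the sources is pure, so $\|(X',Y')\|_\infty=1$ by Lemma~\ref{lem:position}(b).
Thus $\|q'\|_\infty\geq1-\theta>1-\gamma/2$, which means that $\near(-q')$ lies on the boundary of the grid.
Its antipode $-\near(-q')$ therefore has the label opposite to that of $\near(q)$.
These two points are within $\gamma/2$ of $q'$ and $q$, respectively, so they are again at most one step apart.
\end{itemize}
In both cases, we obtain a solution to the \textsc{2D-Tucker} instance in polynomial time. \qed

\end{document}
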